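\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,bm,mathtools}
\usepackage{enumerate}
\usepackage[centering]{geometry}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\hdim}{\dim_H}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lm}{\mathcal L}
\renewcommand{\hm}{\mathcal H}
\newcommand{\hc}{\mathcal H_\infty}
\newcommand{\ca}{\mathcal A}
\newcommand{\ce}{\mathcal E}
\newcommand{\cq}{\mathcal Q}
\newcommand{\cm}{\mathcal M}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title[Hausdorff measure of shrinking target sets]{Hausdorff measure of shrinking target sets: real bases, arbitrary dimension functions and general targets}
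\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11J83, 11K55, 28A78}
\keywords{shrinking targets, Hausdorff measure, Hausdorff content, $\beta$-transformation, toral endomorphism}

\begin{abstract}
We prove a zero-full law for the Hausdorff $f$-measure of weighted shrinking target and recurrence sets of a product of $\beta$-transformations. It holds for all real bases and all dimension functions. The earlier theorem of He requires integer bases and a dimension function comparable with each integer power. The rectangular targets can be replaced by convex sets, by hyperbolic regions, or by arbitrary open sets with summable diameters. The same method gives a zero-full law for shrinking balls under any expanding toral endomorphism, together with an explicit formula for the Hausdorff dimension.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}

Two classical theorems describe the set of real numbers $x\in[0,1)$ that lie within $\psi(q)$ of infinitely many fractions $p/q$. Under monotonicity assumptions, Khintchine's theorem gives its Lebesgue measure and Jarn\'ik's theorem gives its Hausdorff measure. In both cases the measure is zero or full, and a single series decides which.

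Hill and Velani \cite{HV95} asked the corresponding questions for a dynamical system: how large is the set of points whose $n$th iterate falls into a prescribed target $E_n$ for infinitely many (i.m.) $n$? The Hausdorff dimension of these \emph{shrinking target sets} is now known for many systems; see the survey \cite{HHL26}. Much less is known about their Hausdorff measure when the system is not conformal. This paper treats products of $\beta$-transformations and expanding toral endomorphisms.

We first fix notation. We give $\R^d$ the maximum norm $|\cdot|$, and write $B(x,r)$ for an open ball and $\lm^d$ for Lebesgue measure. A \emph{cube} $Q$ is a product of $d$ intervals of a common positive length $|Q|$. A \emph{dimension function} is a continuous nondecreasing function $f$ on $[0,\infty)$ that vanishes exactly at $0$, and $\hm^f$ is the associated Hausdorff measure. We write $f\preceq s$ if $f(r)/r^s$ is nonincreasing, and $s\preceq f$ if it is nondecreasing. For any function $g:(0,1]\to(0,\infty)$, monotonic or not, the \emph{$g$-content} of $A\subset\R^d$ is
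\[\hc^g(A)=\inf\Big\{\sum_k g(|Q_k|):A\subset\bigcup_kQ_k,\ \text{$Q_k$ cubes with $|Q_k|\le1$}\Big\}.\]
The notation $a\ll b$ means $a\le Cb$, and $a\asymp b$ means $a\ll b\ll a$. The constant $C$ may depend on the data of the theorem under discussion, but not on times, scales or cubes.

Let $1<\beta_1\le\cdots\le\beta_d$ be real numbers, let $T_\beta x=\beta x\pmod 1$ on $[0,1)$, and put
\[T=T_{\beta_1}\times\cdots\times T_{\beta_d},\qquad D=\operatorname{diag}(\beta_1,\dots,\beta_d).\]
Let $\bm h=(h_n)$ be a sequence of maps $h_n=(h_{n,1},\dots,h_{n,d}):[0,1]^d\to[0,1]^d$ with a common Lipschitz constant $L$. Constant maps give shrinking targets, and $h_n(x)=x$ gives recurrence. For $\Psi=(\psi_1,\dots,\psi_d)$ with $\psi_i:\N\to(0,\infty)$, set
\[W_d(\Psi,\bm h)=\big\{x\in[0,1)^d:|T_{\beta_i}^nx_i-h_{n,i}(x)|<\psi_i(n)\ (1\le i\le d)\text{ for i.m.\ }n\big\}\]
and
\[N_n(r)=\prod_{i=1}^d\min\Big\{\frac1r,\ \max\Big\{\beta_i^n,\frac{\psi_i(n)}r\Big\}\Big\}.\]

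The Hausdorff dimension of sets of this kind is computed in \cite{LLVWZ,LLVZ,WW21}. For $d=1$, Hausdorff measure laws were obtained by Coons, Hussain and Wang \cite{CHW} and by He \cite{He}. For $d\ge2$, the best result known to us is \cite[Theorem 1.2]{He}. It states that $\hm^f(W_d(\Psi,\bm h))$ is zero or full according as
\begin{equation}\label{eq:He}
\sum_{n=1}^\infty\min_{r\in\ca_n}f(r)N_n(r),\qquad \ca_n=\{\beta_i^{-n},\ \beta_i^{-n}\psi_i(n):1\le i\le d\},
\end{equation}
converges or diverges, under three assumptions:
\begin{itemize}
\item every $\beta_i$ is an integer;
\item $f\preceq d$, and $k\preceq f$ or $f\preceq k$ for each integer $1\le k\le d-1$;
\item $h_{n,i}(x)$ is a function of $x_i$ alone and does not depend on $n$.
\end{itemize}
Our first theorem removes all three.

\begin{thm}\label{t:rectangle}
Let $1<\beta_1\le\cdots\le\beta_d$ be real numbers and let $f$ be any dimension function. Then
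\[\hm^f\big(W_d(\Psi,\bm h)\big)=\begin{cases}
0&\text{if $\sum_{n=1}^\infty\inf_{0<r\le1}f(r)N_n(r)<\infty$},\\
\hm^f([0,1]^d)&\text{if $\sum_{n=1}^\infty\inf_{0<r\le1}f(r)N_n(r)=\infty$}.
\end{cases}\]
\end{thm}

\begin{rem}
Suppose that $\psi_i\le1$ for all $i$. The points of $\ca_n$ cut $(0,1]$ into intervals on which $N_n(r)$ is a constant multiple of $r^{-k}$ for an integer $0\le k\le d$, with $k=d$ on the leftmost one. Under He's assumptions on $f$, the infimum is therefore attained on $\ca_n\cup\{1\}$, and we recover the criterion \eqref{eq:He}.

For general $f\preceq d$ that criterion is false. Take $d=2$ and $\beta_1=\beta_2=2$. Let $\Psi(n)=(1,2^{-4n})$ if $n$ is a power of $6$, and $\Psi(n)=(2^{-2n},2^{-2n})$ otherwise. Let $f(r)=\max\{2^nr^2,2^{-5n}\}$ on $[2^{-5n},2^{-n}]$ when $n$ is a power of $6$, and $f(r)=r$ elsewhere. The $n$th term of \eqref{eq:He} equals $2^n$ when $n$ is a power of $6$. However, $f(2^{-3n})N_n(2^{-3n})\le2^{-n}$ for every $n$, so the measure is zero.
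\end{rem}

Theorem \ref{t:rectangle} is a special case of a law for targets of more general shape. Given a sequence $\ce=(E_n)$ of nonempty open subsets of $(-2,2)^d$, define
\[W(\ce,\bm h)=\big\{x\in[0,1)^d:T^nx\in h_n(x)+E_n\text{ for i.m.\ }n\big\}.\]
Call $E\subset\R^d$ \emph{solid} if $y\in E$ and $|y_i'|\le|y_i|$ for all $i$ imply $y'\in E$. This is the symmetric form of Gallagher's property P \cite{Ga62}. Targets that are not solid will be required to stay in the phase space, in the following sense:
\begin{equation}\label{eq:inside}
\text{for each compact $X\subset(0,1)^d$,}\quad h_n(X)+E_n\subset[0,1]^d\quad\text{for all large $n$}.
\end{equation}
This holds if $h_n\equiv0$ and $E_n\subset[0,1]^d$. It also holds if $h_n(x)=x$ and $E_n$ shrinks to the origin.

\begin{thm}\label{t:general}
Let $1<\beta_1\le\cdots\le\beta_d$ be real numbers, let $f$ be any dimension function, and put
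\[f_n(r)=f(r)\prod_{i=1}^d\min\{r^{-1},\beta_i^n\}.\]
Assume one of the following conditions, together with \eqref{eq:inside} in cases {\upshape(b)--(d)}.
\begin{enumerate}[\upshape(a)]
\item Every $E_n$ is solid.
\item Every $E_n$ is convex.
\item $\sum_n\delta_n<\infty$, where $\delta_n$ is the diameter of the projection of $E_n$ to the first coordinate axis.
\item $\beta_1=\cdots=\beta_d$, and there are $C>0$ and $\alpha\in(0,1]$ such that $\lm^d(E_n+B(0,\ve))\le\lm^d(E_n)+C\ve^\alpha$ for all $n$ and all $\ve\in(0,1)$.
\end{enumerate}
Then
\[\hm^f\big(W(\ce,\bm h)\big)=\begin{cases}
0&\text{if $\sum_{n=1}^\infty\hc^{f_n}(D^{-n}E_n)<\infty$},\\
\hm^f([0,1]^d)&\text{if $\sum_{n=1}^\infty\hc^{f_n}(D^{-n}E_n)=\infty$}.
\end{cases}\]
\end{thm}

\begin{rem}
For convex targets the terms of the series are computed in Lemma \ref{l:box}. This case includes rotated parallelepipeds, for which the Hausdorff dimension was found in \cite{HePar}. Boundary conditions similar to (d) appear in the Lebesgue measure theory of \cite{LLVZ}.

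Condition (c) puts no restriction on the shape of the targets, and its summability requirement is sharp. Indeed, let $d=1$, $\beta_1=2$, $h_n\equiv0$ and $f(r)=r$, and let $\delta_n\in(0,1]$ have divergent sum. Split $\N$ into finite blocks $J_k$ with $\sum_{n\in J_k}\delta_n\ge2^k$. For $n\in J_k$ put $E_n=(0,\delta_n)\cap T^{-(n_k-n)}(0,2^{-k})$, with $n_k$ so large that $\lm^1(E_n)\ge2^{-k-1}\delta_n$. The series diverges by \eqref{eq:cnbounds} below. Yet $W(\ce,\bm h)$ lies in the null set $\limsup_kT^{-n_k}(0,2^{-k})$.
\end{rem}

The hyperbolic regions $E_n=\{y\in(-2,2)^d:|y_1\cdots y_d|<\psi(n)\}$ are solid. Thus Theorem \ref{t:general} also applies, for every $f$, to the multiplicative set
\[W_d^\times(\psi,\bm h)=\Big\{x\in[0,1)^d:\prod_{i=1}^d|T_{\beta_i}^nx_i-h_{n,i}(x)|<\psi(n)\text{ for i.m.\ }n\Big\}.\]
For $d\ge2$, the law in \cite[Theorem 1.4]{He} needs $f\preceq s$ for some $s<d$. Here is an explicit consequence outside that range.

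\begin{cor}\label{c:log}
Let $t\ge0$ and $f(r)=r^d(\log(1/r))^t$ for small $r$. In cases {\upshape(a)}, {\upshape(b)} and {\upshape(d)}, the series in Theorem \ref{t:general} may be replaced by $\sum_nn^t\lm^d(E_n)$. In particular, for $\psi:\N\to(0,1/2]$, the measure $\hm^f(W_d^\times(\psi,\bm h))$ is zero or full according as
\[\sum_{n=1}^\infty n^t\psi(n)\Big(\log\frac1{\psi(n)}\Big)^{d-1}\]
converges or diverges.
\end{cor}

When the targets are balls, the method needs no product structure. Let $\cm=(M_n)$ be a sequence of invertible real $d\times d$ matrices such that, for some $C\ge1$ and $\theta\in(0,1)$, the operator norms satisfy
\begin{equation}\label{eq:lacunary}
\max\big\{\|M_mM_n^{-1}\|,\ \|M_n^{-1}M_m\|\big\}\le C\theta^{n-m}\qquad(m\le n).
\end{equation}
For $\psi:\N\to(0,1]$ and any points $z_n\in\R^d$, put
\[W(\cm,\psi)=\big\{x\in[0,1)^d:M_nx\in B(z_n,\psi(n))+\Z^d\text{ for i.m.\ }n\big\}.\]
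Let $\lambda_n(r)$ be the measure of the image of $B(0,\psi(n))+M_nB(0,r)$ in $\R^d/\Z^d$.

\begin{thm}\label{t:matrix}
Assume \eqref{eq:lacunary} and let $f$ be any dimension function. Then
\[\hm^f\big(W(\cm,\psi)\big)=\begin{cases}
0&\text{if $\sum_{n=1}^\infty\inf_{0<r\le1}f(r)r^{-d}\lambda_n(r)<\infty$},\\
\hm^f([0,1]^d)&\text{if $\sum_{n=1}^\infty\inf_{0<r\le1}f(r)r^{-d}\lambda_n(r)=\infty$}.
\end{cases}\]
\end{thm}

For an integer matrix $M$, the choice $M_n=M^n$ gives the shrinking target set of the toral endomorphism. The choice $M_n=M^n-I$ with $z_n=0$ gives its recurrence set. Write $a^+=\max\{a,0\}$.

\begin{cor}\label{c:toral}
Let $M$ be an integer matrix whose eigenvalues all have modulus greater than $1$, and let $\cm=(M^n)$ or $\cm=(M^n-I)$. Then \eqref{eq:lacunary} holds. Write the characteristic polynomial of $M$ as a product $\chi_1\cdots\chi_k$ of monic polynomials irreducible over $\Q$, not necessarily distinct.
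\begin{enumerate}[\upshape(1)]
\item If $M$ is diagonalisable over $\mathbb C$, then $\lambda_n(r)$ in Theorem \ref{t:matrix} may be replaced by
\[\Theta_n(r)=\prod_{j=1}^k\min\Big\{1,\prod_{\chi_j(\xi)=0}\big(\psi(n)+r|\xi|^n\big)\Big\}.\]
\item Whether or not $M$ is diagonalisable, if $\tau=\liminf_{n}\frac{-\log\psi(n)}n$ is finite, then
\[\hdim W(\cm,\psi)=d-\max_\zeta\frac1{\tau+\log|\zeta|}\sum_{j=1}^k\Big(\tau\deg\chi_j-\sum_{\chi_j(\xi)=0}\big(\log|\xi/\zeta|\big)^+\Big)^+,\]
where $\zeta$ runs over the eigenvalues of $M$.
\end{enumerate}
\end{cor}

\begin{rem}
The dimension problem for toral endomorphisms goes back to \cite{HV99}. The closest results are those of Hu, Persson, Wu and Zhang \cite{HPWZ} and of Hu, Huang, Li and Wu \cite{HHLW}; the formulation with matrix sequences comes from the latter paper. For a general expanding matrix they give upper and lower bounds for the dimension, and these need not agree. Exact values were known when $\tau$ is large and for special classes of matrices, such as those with rational eigenvalues; see \cite[\S1]{HHLW}. We know of no earlier zero-full law for the Hausdorff measure that covers all expanding integer matrices.
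\end{rem}

\begin{rem}
The proofs use the mass transference principle from balls to open sets. It descends from \cite{BV06}, is due to Koivusalo and Rams \cite{KR21} and Zhong \cite{Zh21}, and is used here in the form given by He \cite{HeMTP}. We also replace a set by an enlargement whose volume is comparable to its content. Eriksson-Bique \cite{EB} used such enlargements for independent random translates. The main new step here is a correlation estimate for the enlargements of dynamically defined sets. It requires no even distribution of the cylinders at small scales, which is the obstacle to non-integer bases identified in \cite[Remark 1]{He}.
\end{rem}

Section \ref{s:prelim} collects facts about contents and cylinders. Sections \ref{s:conv} and \ref{s:div} prove the two halves of Theorem \ref{t:general}. Theorem \ref{t:rectangle} and Corollary \ref{c:log} are deduced in Section \ref{s:explicit}. Sections \ref{s:matrix} and \ref{s:toral} prove Theorem \ref{t:matrix} and Corollary \ref{c:toral}.

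\section{Preliminaries}\label{s:prelim}

\subsection{Hausdorff measure and content}
If $\inf_{0<r\le1}f(r)/r^d=0$, then $\hm^f([0,1]^d)=0$ and all our theorems are trivial. After multiplying $f$ by a constant, we may therefore assume from now on that
\begin{equation}\label{eq:normal}
f(r)\ge r^d\qquad(0<r\le1).
\end{equation}
Then $\hc^f\ge\lm^d$.

Every content $\hc^g$ is monotone and countably subadditive, and it does not increase under $1$-Lipschitz maps. A set of diameter at most $2r$ is covered by $2^d$ cubes of side $r$. Hence a $2$-Lipschitz map increases $\hc^g$ by a factor of at most $2^d$. Since $f$ is nondecreasing and positive on $(0,\infty)$, $\hc^f(A)=0$ implies $\hm^f(A)=0$. Consequently
\begin{equation}\label{eq:cantelli}
\sum_n\hc^f(A_n)<\infty\quad\Longrightarrow\quad\hm^f(\limsup A_n)=0.
\end{equation}

If $X$ is a cube or a centrally symmetric set, $tX$ denotes its dilate by $t$ about its centre. Dyadic cubes are half-open and contained in $[0,1)^d$. Let $\cq$ be the family of dyadic cubes whose closure lies in $(0,1)^d$. We use the following special case of He's results.

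\begin{thm}[{\cite[Theorem 2.4 and Corollary 2.6]{HeMTP}}]\label{t:MTP}
Let $f\preceq d$ be a dimension function and let $U_1\supset U_2\supset\cdots$ be open subsets of $[0,1]^d$. Suppose there is $c>0$ such that $\hc^f(U_N\cap B)\ge c\lm^d(B)$ for all $N$ and all balls $B$ in $[0,1]^d$. Then $\hm^f(\bigcap_NU_N)=\hm^f([0,1]^d)$.
\end{thm}

A standard regularisation of $f$ (compare \cite{OR06}) removes the monotonicity assumption.

\begin{lem}\label{l:MTP}
Theorem \ref{t:MTP} holds for every dimension function satisfying \eqref{eq:normal}, and its content hypothesis need only be checked for $B\in\cq$.
\end{lem}
\begin{proof}
Each ball in $[0,1]^d$ contains a member of $\cq$ of comparable volume, which gives the second claim. For the first, let
\[f_*(r)=\inf_{0<t\le1}t^{-d}f(tr)=r^d\inf_{0<\rho\le r}f(\rho)\rho^{-d}.\]
This function is nondecreasing, satisfies $0<f_*\le f$ for $r>0$, and has $f_*(r)/r^d$ nonincreasing. So it is a dimension function with $f_*\preceq d$. A cube of side $r$ is covered by at most $(2/t)^d$ cubes of side $tr$. Hence $\hm^{f_*}\le\hm^f\le2^d\hm^{f_*}$, and likewise for the contents.

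Theorem \ref{t:MTP} now gives $\hm^{f_*}(\bigcap U_N)=\hm^{f_*}([0,1]^d)$. If this value is infinite, we are done. If it is finite, then $[0,1]^d\setminus\bigcap U_N$ is null for $\hm^{f_*}$, and hence for $\hm^f$.
\end{proof}

We also need a maximal inequality for contents. Let $\ell_1,\dots,\ell_d\in(0,1]$ and put
\[R=\prod_{i=1}^d[-\ell_i,\ell_i],\qquad v(r)=\prod_{i=1}^d\min\{1,r/\ell_i\}\quad(r>0).\]
The function $v$ is nondecreasing, and for every $t\ge1$ and every cube $Q$,
\begin{equation}\label{eq:v}
v(tr)\le t^dv(r),\qquad\lm^d(Q\cap5R)\ll v(|Q|)\lm^d(R).
\end{equation}
Let $g\ge v$ on $(0,1]$ and $0<\kappa\le1$. An open cube $Q$, of any size, is \emph{$\kappa$-heavy} for a bounded set $F\subset\R^d$ if
\[\hc^g(F\cap Q)\ge\kappa v(|Q|).\]
Let $\Omega_\kappa(F)$ be the union of all such cubes.

\begin{lem}\label{l:maximal}
We have $\lm^d(\Omega_\kappa(F)\cap5R)\ll\kappa^{-1}\hc^g(F)\lm^d(R)$, with a constant depending only on $d$.
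\end{lem}
\begin{proof}
Cover $F$ by cubes $B_k$ with $|B_k|\le1$. Put $\Sigma=\sum_kg(|B_k|)$ and $X=\bigcup_k3B_k$. By \eqref{eq:v} and $v\le g$, we have $\lm^d(X\cap5R)\ll\Sigma\lm^d(R)$.

Let $Q$ be a $\kappa$-heavy cube not contained in $X$. Every $B_k$ that meets $Q$ is then smaller than $Q$, and so lies in $3Q$. Therefore
\[\kappa v(|Q|)\le\sum_{B_k\subset3Q}g(|B_k|).\]
Any compact set $Y\subset(\Omega_\kappa(F)\cap5R)\setminus X$ is covered by finitely many such cubes. By Vitali's covering lemma we can select cubes $Q_j$ among them so that the $3Q_j$ are disjoint and the $9Q_j$ cover $Y$. Then
\[\lm^d(Y)\ll\lm^d(R)\sum_jv(|Q_j|)\le\kappa^{-1}\Sigma\lm^d(R).\]
Take the supremum over $Y$ and then the infimum over covers.
\end{proof}

\subsection{$\beta$-transformations}\label{ss:beta}
Let $\beta>1$. A \emph{cylinder} of level $n$ is a maximal subset of $[0,1)$ on which the digits $\lfloor\beta T_\beta^jx\rfloor$, $0\le j<n$, are constant. By induction, it is an interval $[p,p+t\beta^{-n})$ with $0<t\le1$, on which $T_\beta^nx=\beta^n(x-p)$. It is \emph{full} if $t=1$. Its subcylinders of level $n+1$ are obtained by cutting it from the left into pieces of length $\beta^{-n-1}$, with at most one shorter piece left over.

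The first part of the next lemma is due to R\'enyi \cite{Re57}. The second is a variant of known estimates for full cylinders; see \cite{BW14} and \cite[\S2.2]{He}.

\begin{lem}\label{l:cylinder}
There are $\ll\beta^n$ cylinders of level $n$. Every interval $J\subset[0,1)$ contains $\gg\beta^n|J|$ full cylinders of level $n$, once $n$ is large in terms of $J$. The constants depend only on $\beta$.
\end{lem}
\begin{proof}
Fix a cylinder $I$ of level $k\ge0$. For $n\ge k$, let $a_n$ be the number of its subcylinders of level $n$, and $b_n$ the number of full ones. Then $b_n\le\beta^n|I|\le a_n$. By the description above, $b_n\le b_{n+1}$ and $a_{n+1}\le a_n+b_{n+1}$. Hence $a_n\le1+\sum_{j=k+1}^nb_j$, and $I=[0,1)$ gives the first claim.

Choose $q\ge1$ with $\sum_{j\ge q}\beta^{-j}\le1/2$. Then
\[\beta^n|I|\le a_n\le1+\tfrac12\beta^n|I|+qb_n,\]
so $b_n\ge\beta^n|I|/(4q)$ for large $n$. Finally, $J$ contains finitely many disjoint cylinders of total length at least $|J|/2$.
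\end{proof}

We now fix notation for Theorem \ref{t:general}. A \emph{box} of level $n$ is a product of level $n$ cylinders for $\beta_1,\dots,\beta_d$. It is \emph{full} if all its factors are, and its \emph{corner} is the vector of their left endpoints. Put
\[R_n=D^{-n}[-1,1]^d,\qquad v_n(r)=\prod_{i=1}^d\min\{1,r\beta_i^n\},\qquad F_n=D^{-n}E_n,\qquad c_n=\hc^{f_n}(F_n).\]
Then $F_n\subset2R_n$, and $f_n(r)=f(r)r^{-d}v_n(r)\ge v_n(r)$ on $(0,1]$. By \eqref{eq:v}, and since $F_n$ is covered by $4^d$ unit cubes,
\begin{equation}\label{eq:cnbounds}
\lm^d(E_n)\ll c_n\ll1.
\end{equation}

Extend $h_n$ to $\R^d$ by composing it with the coordinatewise projection onto $[0,1]^d$. We only consider $n$ with $L\beta_1^{-n}\le1/4$. The map
\[\Phi_n(x)=x-D^{-n}h_n(x)\]
is then a bijection of $\R^d$, both $\Phi_n$ and $\Phi_n^{-1}$ are $2$-Lipschitz, and $\Phi_n(x)-x\in R_n$. For $x$ in a box of level $n$ with corner $p$,
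\begin{equation}\label{eq:Phi}
T^nx\in h_n(x)+E_n\quad\Longleftrightarrow\quad\Phi_n(x)\in p+F_n.
\end{equation}

\section{Proof of Theorem \ref{t:general}: Convergence part}\label{s:conv}

Let $P_n^*=\prod_iP_{n,i}^*$ be the set of corners of all boxes of level $n$. By Lemma \ref{l:cylinder}, $P_{n,i}^*\subset[0,1)$ has $\ll\beta_i^n$ elements. So if $J$ is an interval of length $r\le1$, then $P_{n,i}^*+J$ is covered by $\ll\min\{r^{-1},\beta_i^n\}$ intervals of length $r$. Taking products gives
\[\hc^f(P_n^*+Q)\ll f_n(|Q|)\]
for every cube $Q$ with $|Q|\le1$. Summing over a cover of $F_n$, we obtain
\[\hc^f\big(\Phi_n^{-1}(P_n^*+F_n)\big)\le2^d\hc^f(P_n^*+F_n)\ll c_n.\]
By \eqref{eq:Phi}, $W(\ce,\bm h)\subset\limsup\Phi_n^{-1}(P_n^*+F_n)$. If $\sum c_n<\infty$, this set is $\hm^f$-null by \eqref{eq:cantelli}.

\section{Proof of Theorem \ref{t:general}: Divergence part}\label{s:div}

\subsection{Reduction to a correlation estimate}
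Call a dyadic cube $Q$ \emph{saturated} for a set $A$ if $\hc^f(A\cap Q)\ge\lm^d(Q)$, and let $A^f$ be the union of these cubes. The following criterion makes no reference to dynamics and will be used again in Section \ref{s:matrix}.

\begin{prop}\label{p:criterion}
Let $A_n\subset(0,1)^d$ be open and let $G_n\supset A_n^f$ be measurable. Let $(c_n)$ be a bounded nonnegative sequence with $\sum c_n=\infty$. Let $(\delta_n)_{n\ge1}$ and $(\eta_j)_{j\ge0}$ be nonnegative summable sequences. Suppose that for each $B\in\cq$ there is $n_0(B)$ such that, for $n\ge m\ge n_0(B)$,
\begin{align}
\hc^f(A_n\cap B)&\gg c_n\lm^d(B),\label{eq:H1}\\
\lm^d(B\cap G_m\cap G_n)&\ll c_n(c_m+\delta_m+\eta_{n-m})\lm^d(B),\label{eq:H2}
\end{align}
with constants independent of $B$, $m$ and $n$. Then $\hm^f(\limsup A_n)=\hm^f([0,1]^d)$.
\end{prop}
\begin{proof}
Fix $B\in\cq$. For $n\ge n_0(B)$, let $H_n\subset B\cap G_n$ be the union of the dyadic subcubes of $B$ that are saturated for $A_n$. We claim that
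\begin{equation}\label{eq:Hn}
\lm^d(H_n)\gg c_n\lm^d(B).
\end{equation}
If $B$ is saturated, this holds because $(c_n)$ is bounded. Otherwise $H_n$ is the disjoint union of the maximal saturated subcubes $Q$ of $B$, and the parent $\hat Q\subset B$ of each is not saturated. Every dyadic cube inside $A_n$ is saturated by \eqref{eq:normal}. As $A_n$ is open, it follows that $A_n\cap B\subset H_n$. Thus
\[\hc^f(A_n\cap B)\le\sum_Q\hc^f(A_n\cap\hat Q)\le\sum_Q\lm^d(\hat Q)=2^d\lm^d(H_n),\]
and \eqref{eq:Hn} follows from \eqref{eq:H1}.

Let $N'\ge N\ge n_0(B)$ and $\Sigma=\sum_{n=N}^{N'}c_n$, with $N'$ so large that $\Sigma\ge1$. The Chung--Erd\H os inequality, with \eqref{eq:Hn} and \eqref{eq:H2}, gives
\[\lm^d\Big(\bigcup_{n=N}^{N'}H_n\Big)\ge\frac{\big(\sum_{n=N}^{N'}\lm^d(H_n)\big)^2}{\sum_{m,n=N}^{N'}\lm^d(H_m\cap H_n)}\gg\frac{\Sigma^2}{\Sigma^2+\Sigma}\lm^d(B)\gg\lm^d(B).\]

Put $U_N=\bigcup_{n\ge N}A_n$, and use Lemma \ref{l:maximal} with $\ell_1=\cdots=\ell_d=1$ and $g=f$. If $Q\subset B$ is saturated for some $A_n$ with $n\ge N$, then the interior of $2Q$ is $2^{-d}$-heavy for $U_N\cap B$. Hence
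\[\hc^f(U_N\cap B)\gg\lm^d\Big(\bigcup_{n\ge N}H_n\Big)\gg\lm^d(B).\]
The sets $U_N$ decrease, so the bound $\hc^f(U_N\cap B)\gg\lm^d(B)$ holds for all $N$. Its constant is independent of $B$ and $N$. Lemma \ref{l:MTP} completes the proof.
\end{proof}

\subsection{The geometry behind the proof}
For a single small ball $A$ of radius $r$, the set $A^f$ plays the role of the ball of radius $f(r)^{1/d}$ in the mass transference principle \cite{BV06}. For a family of thin rectangles, $A^f$ may merge many of them, and its shape depends on $f$ and on all the side lengths. In \cite{He} an enlargement is constructed explicitly, by a case analysis based on the regular spacing of the cylinders.

We do not determine the shape of $A_n^f$. Its volume is bounded below by \eqref{eq:Hn}, so we only have to enclose it in a set $G_n$ satisfying \eqref{eq:H2}. For this purpose the gaps between full cylinders can be filled in. The set $G_n$ will consist of copies of one model set $K_n$. The estimate \eqref{eq:H2} will follow because thickening $K_m$ by a box of a much later level adds little volume.

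\subsection{Verification of the hypotheses}
Assume that $\sum c_n=\infty$, in the notation of Section \ref{ss:beta}. Set $\delta_n=0$ except in case (c), and $\alpha=1$ except in case (d). Let $A_n$ be the set of points $x$ that lie in the interior of a full box of level $n$ and satisfy $T^nx\in h_n(x)+E_n$. Then $A_n$ is open and $\limsup A_n\subset W(\ce,\bm h)$.

\begin{lem}\label{l:H1}
The sets $A_n$ satisfy \eqref{eq:H1}.
\end{lem}
\begin{proof}
Fix $B\in\cq$, let $n$ be large, and let $I\subset B$ be a full box of level $n$ with corner $p$. We first find $E'\subset E_n$ such that
\begin{equation}\label{eq:E'}
h_n(\bar I)+E'\subset(0,1)^d\qquad\text{and}\qquad\hc^{f_n}(D^{-n}E')\ge21^{-d}c_n.
\end{equation}
In cases (b)--(d) we can take $E'=E_n$, by \eqref{eq:inside} and the openness of $E_n$.

In case (a), let $\sigma_i=1$ if $h_{n,i}(p)\le1/2$ and $\sigma_i=-1$ otherwise, and put
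\[E'=\{y\in E_n:0<\sigma_iy_i\le1/5\text{ for all }i\}.\]
The inclusion in \eqref{eq:E'} holds because $h_n$ varies by at most $1/4$ on $\bar I$. Partition $[-2,2]$ into $\{0\}$ and the twenty intervals $\pm(k/5,(k+1)/5]$, $0\le k\le9$. This cuts $E_n$ into $21^d$ pieces. Given $y$ in one of them, replace each zero coordinate by a small number of sign $\sigma_i$, and each other coordinate by $\sigma_i(|y_i|-k/5)$ with the appropriate $k$. Since $E_n$ is open and solid, the result lies in $E'$. So each piece is contained in the image of $E'$ under a map that acts on every coordinate either as an isometry or as the zero map. Such a map is still $1$-Lipschitz after conjugation by $D^{-n}$. This proves \eqref{eq:E'}.

For $y\in E'$, the map $x\mapsto p+D^{-n}(h_n(x)+y)$ is a contraction of $\bar I$ into its interior. Its fixed point $x$ satisfies $\Phi_n(x)=p+D^{-n}y$, so it lies in $A_n\cap I$ by \eqref{eq:Phi}. Thus $\Phi_n(A_n\cap I)\supset p+D^{-n}E'$, and therefore $\hc^{f_n}(A_n\cap I)\gg c_n$.

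By Lemma \ref{l:cylinder}, $B$ contains $\gg\lm^d(B)\det D^n$ full boxes of level $n$. A cube of side $r$ meets $\ll\prod_i\max\{1,r\beta_i^n\}$ of them, and
\[f_n(r)\prod_{i=1}^d\max\{1,r\beta_i^n\}=f(r)\det D^n.\]
So every cover of $A_n\cap B$ by cubes $Q_k$ with $|Q_k|\le1$ satisfies
\[c_n\lm^d(B)\det D^n\ll\sum_I\ \sum_{k:\,Q_k\cap I\ne\emptyset}f_n(|Q_k|)\ll\det D^n\sum_kf(|Q_k|).\qedhere\]
\end{proof}

In the next two lemmas $n$ is fixed and $\ell_i=\beta_i^{-n}$. Heavy cubes and the sets $\Omega_\kappa$ refer to $R=R_n$, $v=v_n$ and $g=f_n$.

The left endpoints of the full cylinders of level $n$ for $\beta_i$ are at mutual distance at least $\ell_i$. Extend them to a maximal subset $P_{n,i}$ of $\R$ with this property. Every real number is then within $\ell_i$ of $P_{n,i}$. Define
\[P_n=\prod_{i=1}^dP_{n,i},\qquad K_n=\Omega_\kappa(F_n)\cap4R_n,\qquad G_n=\Phi_n^{-1}(P_n+K_n),\]
where $\kappa$ is the constant provided by the following lemma.

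\begin{lem}\label{l:enclose}
If $\kappa=\kappa(d)>0$ is small enough, then $A_n^f\subset G_n$.
\end{lem}
\begin{proof}
Let $x$ lie in a cube of side $r$ that is saturated for $A_n$, and put $y=\Phi_n(x)$. Since $\Phi_n(A_n)\subset P_n+F_n$,
\[\hc^f\big((P_n+F_n)\cap B(y,2r)\big)\ge2^{-d}r^d.\]
Only points $p\in P_n$ with $|p_i-y_i|\le2r+2\ell_i$ for all $i$ contribute to this intersection. Let $J=\{i:\ell_i>r\}$. For $i\in J$ there are at most $9$ possible values of $p_i$. By subadditivity, we can choose $q_i\in P_{n,i}$ with $|q_i-y_i|\le4\ell_i$, for $i\in J$, so that the set
\[P'=\{p\in P_n:p_i=q_i\text{ for }i\in J,\ |p_i-y_i|\le4r\text{ for }i\notin J\}\]
satisfies $\hc^f((P'+F_n)\cap B(y,2r))\ge18^{-d}r^d$. For $i\notin J$, choose $q_i\in P_{n,i}$ with $|q_i-y_i|\le\ell_i$. Then $q\in P_n$ and $z:=y-q\in4R_n$.

Suppose that $p\in P'$, $u\in F_n$ and $p+u\in B(y,2r)$. Then $|u_i-z_i|<2r$ for $i\in J$, and $|u_i-z_i|<3\ell_i\le3r$ for $i\notin J$. So $u$ belongs to $S:=F_n\cap B(z,3r)$. It follows that
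\begin{equation}\label{eq:P'S}
\hc^f(P'+S)\ge18^{-d}r^d.
\end{equation}

Cover $S$ by cubes $Q_k$ with $|Q_k|\le1$. If some $|Q_k|\ge r$, then $\sum_kf_n(|Q_k|)\ge v_n(r)$. Suppose instead that all $|Q_k|<r$. For a cube $Q$ of side $\rho<r$, the set $P'+Q$ is covered by $\ll\prod_{i\notin J}\min\{r/\ell_i,r/\rho\}$ cubes of side $\rho$. Moreover,
\[f(\rho)\prod_{i\notin J}\min\Big\{\frac r{\ell_i},\frac r\rho\Big\}=f_n(\rho)\prod_{i\in J}\ell_i\prod_{i\notin J}r=f_n(\rho)\frac{r^d}{v_n(r)}.\]
So \eqref{eq:P'S} gives $\sum_kf_n(|Q_k|)\gg v_n(r)$ in this case too.

Hence $\hc^{f_n}(S)\gg v_n(r)\ge6^{-d}v_n(6r)$, with a constant depending only on $d$. For small $\kappa$ the cube $B(z,3r)$ is therefore $\kappa$-heavy for $F_n$. Thus $z\in K_n$ and $\Phi_n(x)=q+z\in P_n+K_n$.
\end{proof}

\begin{lem}\label{l:regular}
We have $\lm^d(K_n)\ll c_n\lm^d(R_n)$. Moreover, for $0<\ve\le12$,
\[\lm^d(K_n+\ve R_n)\ll(c_n+\delta_n+\ve^\alpha)\lm^d(R_n).\]
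\end{lem}
\begin{proof}
The first bound is Lemma \ref{l:maximal}. The second is trivial for $\ve\ge1/2$, so let $\ve<1/2$. We drop the index $n$ from $F_n$, $K_n$ and $R_n$.

If a $\sigma$-compact set $K'\subset4R$ is solid or convex, then
\begin{equation}\label{eq:thicken}
\lm^d(K'+\ve R)\le\lm^d(K')+O(\ve)\lm^d(R).
\end{equation}
To see this, write $\ve R$ as a sum of $d$ coordinate segments centred at the origin, and add them to $K'$ one at a time. At every stage the set is solid or convex and lies in $5R$. Its sections by lines in the $i$th direction are therefore intervals, and the $i$th step lengthens each nonempty section by $2\ve\ell_i$. Fubini's theorem gives \eqref{eq:thicken}.

In cases (a) and (b) it is thus enough to find such a set $K'\supset K$ with $\lm^d(K')\ll c_n\lm^d(R)$.

\smallskip
\noindent\textbf{Case (a).} Let $K'\subset4R$ be the smallest solid set containing $K$. It is $\sigma$-compact, since $K$ is. By Lemma \ref{l:maximal}, it suffices to show that $K'\subset\Omega_{4^{-d}\kappa}(F)$.

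Let $z$ lie in a $\kappa$-heavy cube of side $r$, so that $\hc^{f_n}(F\cap B(z,r))\ge\kappa v_n(r)$. Let $|z_i'|\le|z_i|$ for all $i$. As $F$ is invariant under coordinate reflections, we may assume that $0\le z_i'\le z_i$. Put
\[w_i=\max\{z_i',\min\{z_i,r\}\}.\]
Then $|w-z'|\le r$, and for each $i$ either $w_i=z_i$ or $r\le w_i\le z_i$. So translation by $w-z$ does not increase the modulus of any coordinate of a point of $B(z,r)$. Since $F$ is solid, this translation maps $F\cap B(z,r)$ into $F\cap B(z',2r)$. By \eqref{eq:v}, the cube $B(z',2r)$ is $4^{-d}\kappa$-heavy for $F$, as required.

\smallskip
\noindent\textbf{Case (b).} We may assume that $K\ne\emptyset$. If there are arbitrarily large $\kappa$-heavy cubes, then $c_n\ge\kappa$ and $K'=4R$ will do. Otherwise choose a $\kappa$-heavy cube $Q$, of side $r$, such that every $\kappa$-heavy cube has side less than $2r$. Heavy cubes meet $F$, so $K$ lies in the convex set
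\[K'=(F+B(0,2r))\cap4R.\]
Fix $w\in F\cap Q$ and put $F^*=F+F-F$. For each $y\in F$,
\[(F\cap Q)+y-w\subset F^*\cap B(y,2r).\]
So $B(y,2r)$ is $4^{-d}\kappa$-heavy for $F^*$, and $K'\subset\Omega_{4^{-d}\kappa}(F^*)$.

By John's theorem there is an open ellipsoid $X$ with $X\subset F\subset dX$. Then $F^*\subset3dX$, so $F^*$ is covered by $O(1)$ translates of $F$. Hence $\hc^{f_n}(F^*)\ll c_n$, and Lemma \ref{l:maximal} gives $\lm^d(K')\ll c_n\lm^d(R)$.

\smallskip
\noindent\textbf{Cases (c) and (d).} Recall that $\ell_1=\max_i\ell_i$, and let $Q$ be $\kappa$-heavy for $F$. If $|Q|\ge\ve\ell_1$, then $Q+\ve R$ lies in $3Q$, which is $3^{-d}\kappa$-heavy. If $|Q|<\ve\ell_1$, then $Q+\ve R\subset F+B(0,2\ve\ell_1)$, because $Q$ meets $F$. Thus
\[K+\ve R\subset\big(\Omega_{3^{-d}\kappa}(F)\cap5R\big)\cup\big((F+B(0,2\ve\ell_1))\cap5R\big).\]
The first set has volume $\ll c_n\lm^d(R)$ by Lemma \ref{l:maximal}.

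In case (c), the first coordinate of the second set ranges over an interval of length at most $(\delta_n+4\ve)\ell_1$. Its volume is therefore $\ll(\delta_n+\ve)\lm^d(R)$. In case (d), the second set lies in $D^{-n}(E_n+B(0,2\ve))$. By \eqref{eq:cnbounds}, its volume is $\ll(c_n+\ve^\alpha)\lm^d(R)$.
\end{proof}

\begin{lem}\label{l:H2}
The sets $G_n$ satisfy \eqref{eq:H2} with $\eta_j=\beta_1^{-\alpha j}$.
\end{lem}
\begin{proof}
For $\sigma$-compact sets $X\subset\R^d$ and $K\subset tR_n$, we have
\begin{equation}\label{eq:count}
\lm^d\big(X\cap\Phi_n^{-1}(P_n+K)\big)\le4^d\,\frac{\lm^d(K)}{\lm^d(R_n)}\,\lm^d\big(X+(t+2)R_n\big).
\end{equation}
Indeed, each set $\Phi_n^{-1}(p+K)$ has volume at most $2^d\lm^d(K)$. If it meets $X$, then $p\in X+(t+1)R_n$, and so $p+D^{-n}[0,1)^d\subset X+(t+2)R_n$. The sets $p+D^{-n}[0,1)^d$, $p\in P_n$, are disjoint and have volume $2^{-d}\lm^d(R_n)$. This proves \eqref{eq:count}.

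Fix $B\in\cq$ and let $n\ge m$, with $m$ large in terms of $B$. By \eqref{eq:count} and the first bound of Lemma \ref{l:regular},
\begin{equation}\label{eq:first}
\lm^d(B\cap G_m\cap G_n)\ll c_n\lm^d\big((B\cap G_m)+6R_n\big).
\end{equation}
Put $\ve=12\beta_1^{m-n}$. For $u\in6R_n$ we have $u\in6\beta_1^{m-n}R_m$ and $|h_m(x+u)-h_m(x)|\le6L\beta_1^{-n}\le6\beta_1^{m-n}$. Therefore
\[\Phi_m(x+u)-\Phi_m(x)=u-D^{-m}\big(h_m(x+u)-h_m(x)\big)\in\ve R_m.\]
It follows that
\[(B\cap G_m)+6R_n\subset2B\cap\Phi_m^{-1}(P_m+K_m+\ve R_m).\]
Now $K_m+\ve R_m\subset16R_m$ and $2B+18R_m\subset3B$. By \eqref{eq:count} at level $m$ and the second bound of Lemma \ref{l:regular}, the set on the right has volume $\ll(c_m+\delta_m+\ve^\alpha)\lm^d(B)$. Inserting this in \eqref{eq:first} gives \eqref{eq:H2}.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{t:general}]
The sequence $(c_n)$ is bounded by \eqref{eq:cnbounds}. Lemmas \ref{l:H1}, \ref{l:enclose} and \ref{l:H2} supply the other hypotheses of Proposition \ref{p:criterion}. Hence $\limsup A_n$ has full $\hm^f$-measure, and so does the larger set $W(\ce,\bm h)$.
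\end{proof}

\section{Proofs of Theorem \ref{t:rectangle} and Corollary \ref{c:log}}\label{s:explicit}

\begin{lem}\label{l:box}
Let $F$ be a rectangular parallelepiped, in any orientation, with side lengths $a_1,\dots,a_d$. For every $g:(0,1]\to(0,\infty)$,
\[\hc^g(F)\asymp\inf_{0<r\le1}g(r)\prod_{i=1}^d\max\{1,a_i/r\},\]
with constants depending only on $d$. The same holds for a bounded open convex set whose John ellipsoid has semi-axes $a_1,\dots,a_d$.
\end{lem}
\begin{proof}
Let $\nu(r)=\prod_i\max\{1,a_i/r\}$. The parallelepiped is covered by $\ll\nu(r)$ cubes of side $r$, which gives the upper bound. A cube of side $r$ meets it in volume $\ll\prod_i\min\{a_i,r\}=\lm^d(F)/\nu(r)$. So every cover $\{Q_k\}$ satisfies $\sum_k\nu(|Q_k|)^{-1}\gg1$, which gives the lower bound. By John's theorem, a convex set as in the statement lies between two rectangular parallelepipeds with sides $\asymp a_i$.
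\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rectangle}]
Replacing $\psi_i$ by $\min\{\psi_i,2\}$ changes neither the set nor $N_n$. Then $W_d(\Psi,\bm h)=W(\ce,\bm h)$ for the solid sets $E_n=\prod_i(-\psi_i(n),\psi_i(n))$. By Lemma \ref{l:box},
\[c_n\asymp\inf_{0<r\le1}f(r)\prod_{i=1}^d\Big(\min\{r^{-1},\beta_i^n\}\cdot\max\Big\{1,\frac{\beta_i^{-n}\psi_i(n)}r\Big\}\Big).\]
If $\psi_i(n)\le1$, the $i$th factor equals the $i$th factor of $N_n(r)$. If $1<\psi_i(n)\le2$, both are $\asymp1/r$. Now apply Theorem \ref{t:general}(a).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:log}]
Write $\mu_n=\lm^d(E_n)$. In all three cases $\lm^d(E_n+B(0,\ve))\le\mu_n+O(\ve^\alpha)$ for small $\ve$, by hypothesis or by \eqref{eq:thicken}.

Let $r=(2\beta_d)^{-n}$. The half-open grid cubes of side $r$ that meet $F_n$ lie in $D^{-n}(E_n+B(0,2^{-n}))$. Also $f_n(r)\asymp n^tr^d\det D^n$. Hence $c_n\ll n^t(\mu_n+2^{-\alpha n})$.

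Conversely, a cube $Q$ with $\beta_1^{-n}\le|Q|\le1$ has $f_n(|Q|)\ge1$. A smaller cube has
\[f_n(|Q|)\gg n^tv_n(|Q|)\gg n^t\lm^d(Q\cap F_n)\det D^n\]
by \eqref{eq:v}. Hence $c_n\gg\min\{1,n^t\mu_n\}$. So $\sum c_n$ and $\sum n^t\mu_n$ converge or diverge together.

For the hyperbolic regions, integration gives $\mu_n\asymp\psi(n)(\log(1/\psi(n)))^{d-1}$.
\end{proof}

\section{Proof of Theorem \ref{t:matrix}}\label{s:matrix}

In this section we put
\[\Lambda_n=M_n^{-1}\Z^d,\qquad\rho_n=\|M_n^{-1}\|,\qquad c_n=\inf_{0<r\le1}f(r)r^{-d}\lambda_n(r).\]
By \eqref{eq:lacunary}, $\rho_n\ll\theta^n$. The \emph{density} of a $\Lambda_n$-periodic measurable set is the normalised Haar measure of its image in $\R^d/\Lambda_n$. The fundamental domain $\Delta_n=M_n^{-1}[0,1)^d$ has diameter at most $\rho_n$. So a $\Lambda_n$-periodic set $S$ of density $V$ satisfies
\begin{equation}\label{eq:periodic}
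\lm^d(S\cap B)\asymp V\lm^d(B)\qquad\text{for every cube $B$ with $|B|\ge4\rho_n$}.
\end{equation}

For a bounded open convex set $K=-K$, let $V_n(K)$ be the density of $\Lambda_n+K$. For $t\ge1$,
\begin{equation}\label{eq:growth}
\min\{1,\lfloor t\rfloor V_n(K)\}\le V_n(tK)\ll t^dV_n(K).
\end{equation}
The upper bound holds because $tK$ is covered by $\ll t^d$ translates of $K$. The lower bound follows by induction from Macbeath's theorem \cite{Ma53}: nonempty open subsets $X,Y$ of a torus with Haar probability measure $\mu$ satisfy $\mu(X+Y)\ge\min\{1,\mu(X)+\mu(Y)\}$.

Put $C_n(0)=M_n^{-1}B(0,\psi(n))$ and $C_n(r)=C_n(0)+B(0,r)$ for $r>0$. Let
\[S_n(r)=M_n^{-1}z_n+\Lambda_n+C_n(r).\]
Then $W(\cm,\psi)=[0,1)^d\cap\limsup S_n(0)$. The set $S_n(r)$ is the $r$-neighbourhood of $S_n(0)$, and its density is $\lambda_n(r)=V_n(C_n(r))$. We use this formula also to define $\lambda_n(0)$. By \eqref{eq:normal}, $0<\lambda_n(0)\le c_n\le f(1)$.

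\subsection{Convergence part}
Let $0<r\le1$. The half-open grid cubes of side $r$ that meet $S_n(0)\cap[0,1)^d$ lie in $S_n(r)\cap[-1,2]^d$. For large $n$, \eqref{eq:periodic} shows that there are $\ll r^{-d}\lambda_n(r)$ of them. Hence $\hc^f(S_n(0)\cap[0,1)^d)\ll c_n$, and \eqref{eq:cantelli} applies.

\subsection{Divergence part}
We verify the hypotheses of Proposition \ref{p:criterion} for $A_n=S_n(0)\cap(0,1)^d$. The first step is to show that $S_n(\rho)$ cannot concentrate in a single cube.

\begin{lem}\label{l:homogeneous}
For $\rho\ge0$ and every cube $Q$ of side $r$,
\[\lm^d(S_n(\rho)\cap Q)\ll r^d\lambda_n(\rho)/\lambda_n(r).\]
\end{lem}
\begin{proof}
After a translation, we may assume that $z_n=0$. Suppose that $w\in S_n(\rho)\cap Q$. Given $x\in S_n(r)$, choose $y\in S_n(0)$ with $|x-y|<r$. Then
\[(S_n(\rho)\cap Q)+y-w\subset(\Lambda_n+3C_n(\rho))\cap B(x,2r).\]
The volume of the right side is a $\Lambda_n$-periodic function of $x\in\R^d$. Its mean is $(4r)^dV_n(3C_n(\rho))$, which is $\ll r^d\lambda_n(\rho)$ by \eqref{eq:growth}. On a set of density $\lambda_n(r)$, this function is at least $\lm^d(S_n(\rho)\cap Q)$. The lemma follows.
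\end{proof}

Let $B\in\cq$, let $n$ be large, and cover $A_n\cap B$ by cubes $Q_k$ with $|Q_k|\le1$. By \eqref{eq:periodic} and Lemma \ref{l:homogeneous},
\[\lm^d(B)\ll\sum_k\frac{\lm^d(S_n(0)\cap Q_k)}{\lambda_n(0)}\ll\sum_k\frac{|Q_k|^d}{\lambda_n(|Q_k|)}\le\frac1{c_n}\sum_kf(|Q_k|).\]
This proves \eqref{eq:H1}.

\begin{lem}\label{l:omega}
For large $n$ there is $\omega_n\in(0,\rho_n]$ such that $A_n^f\subset S_n(\omega_n)$ and $\lambda_n(\omega_n)\ll c_n$.
\end{lem}
\begin{proof}
For large $n$ the open set $A_n$ is nonempty, so it has saturated cubes. Let $Q$ be one of largest side, say $r$.

For $0<\rho\le r$, the half-open grid cubes of side $\rho$ that meet $A_n\cap Q$ lie in $S_n(\rho)\cap3Q$. Lemma \ref{l:homogeneous} gives
\[r^d\le\hc^f(A_n\cap Q)\ll f(\rho)\rho^{-d}\,r^d\lambda_n(\rho)/\lambda_n(3r).\]
So $\lambda_n(r)\ll f(\rho)\rho^{-d}\lambda_n(\rho)$. The same bound holds for $r<\rho\le1$, by \eqref{eq:normal} and the monotonicity of $\lambda_n$. Thus $\lambda_n(r)\ll c_n$.

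Every saturated cube meets $A_n$, so $A_n^f\subset S_n(r)$. Since $S_n(\rho_n)=\R^d$, we can take $\omega_n=\min\{r,\rho_n\}$.
\end{proof}

\begin{lem}\label{l:matrixH2}
The sets $G_n=S_n(\omega_n)$ satisfy \eqref{eq:H2} with $\delta_m=0$ and $\eta_j=\theta^j$.
\end{lem}
\begin{proof}
Fix $B\in\cq$ and let $n\ge m$, with $m$ large. Put $K=C_m(\omega_m)$. Then $K\subset B(0,2\rho_m)$ and $V_m(K)\ll c_m$. With $Y_x=(x+\Lambda_n)\cap B\cap G_m$, the $\Lambda_n$-periodicity of $G_n$ gives
\[\lm^d(B\cap G_m\cap G_n)=\int_{\Delta_n\cap G_n}\#Y_x\,dx\ll c_n\lm^d(\Delta_n)\sup_x\#Y_x.\]
Choose a Borel set $Z\subset K$ containing exactly one point of each coset of $\Lambda_n$ that meets $K$. Then $\lm^d(Z)=V_n(K)\lm^d(\Delta_n)$. If $y_0\in Y_x$, then $Y_x-y_0\subset\Lambda_n\cap(\Lambda_m+2K)$. The sets $y-y_0+Z$, $y\in Y_x$, are therefore disjoint and lie in $(\Lambda_m+3K)\cap B(0,2|B|)$. By \eqref{eq:periodic} and \eqref{eq:growth}, $\#Y_x\cdot\lm^d(Z)\ll V_m(K)\lm^d(B)$. Hence
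\begin{equation}\label{eq:ratio}
\lm^d(B\cap G_m\cap G_n)\ll c_n\frac{V_m(K)}{V_n(K)}\lm^d(B).
\end{equation}

Let $\eta=C\theta^{n-m}$. By \eqref{eq:lacunary},
\[M_n^{-1}M_mK=M_m^{-1}(M_mM_n^{-1})B(0,\psi(m))+M_n^{-1}M_mB(0,\omega_m)\subset\eta K.\]
The linear map $M_m^{-1}M_n$ carries $\Lambda_n$ onto $\Lambda_m$. So
\[V_n(K)=V_m(M_m^{-1}M_nK)\ge V_m(\eta^{-1}K)\gg\min\{1,\eta^{-1}V_m(K)\}.\]
The last step uses the lower bound in \eqref{eq:growth} if $\eta\le1$, and the upper bound if $1<\eta\le C$. Therefore $V_m(K)/V_n(K)\ll V_m(K)+\eta\ll c_m+\theta^{n-m}$. Insert this in \eqref{eq:ratio}.
\end{proof}

If $\sum c_n=\infty$, Proposition \ref{p:criterion} now gives $\hm^f(W(\cm,\psi))=\hm^f([0,1]^d)$. This completes the proof of Theorem \ref{t:matrix}.

\section{Proof of Corollary \ref{c:toral}}\label{s:toral}

The norms $\|M^{-n}\|$ decay exponentially, and the matrices $I-M^{-n}$ and their inverses are bounded. Since $M^n-I=M^n(I-M^{-n})$ and all these matrices commute, \eqref{eq:lacunary} holds for both choices of $\cm$. Part (1) is a consequence of the next lemma.

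\begin{lem}\label{l:Theta}
Uniformly in $n$ and $r$, we have $n^{-a}\Theta_n(r)\ll\lambda_n(r)\ll n^a\Theta_n(r)$. Here $a=0$ if $M$ is diagonalisable over $\mathbb C$, and $a=d^2$ otherwise.
\end{lem}
\begin{proof}
Let $M=SU$ be the Jordan--Chevalley decomposition over $\Q$, where $S$ is semisimple, $U$ is unipotent and $SU=US$. Then $M_n=S^nU_n$ with $\|U_n^{\pm1}\|\ll n^d$, and with $\|U_n^{\pm1}\|\ll1$ if $U=I$. The upper bound in \eqref{eq:growth} holds for every lattice. So replacing $M_n$ by $S^n$ in the definition of $\lambda_n(r)$ changes it by a factor $O(n^a)$ at most. For the same reason, a fixed change of norm costs only a bounded factor. So does replacing $\Z^d$ by a fixed commensurable lattice, since passing to a sublattice of index $q$ divides the density by at most $q$.

Let $\xi_j$ be a root of $\chi_j$. Over $\Q$, the matrix $S$ is conjugate to the direct sum of the multiplications by $\xi_j$ on $\Q(\xi_j)$. We may therefore use the lattice $\bigoplus_j\Z[\xi_j]$, with each summand in its Minkowski embedding, and take as norm the largest modulus of a real or complex coordinate. The density is then a product over $j$.

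In the $j$th factor, $B(0,\psi(n))+S^nB(0,r)$ is a product $K$ of open intervals and discs with radii $\psi(n)+r|\xi|^n$, where $\chi_j(\xi)=0$. Its volume is comparable to
\[\Pi=\prod_{\chi_j(\xi)=0}\big(\psi(n)+r|\xi|^n\big).\]
A nonzero algebraic integer has field norm at least $1$ in absolute value. So if $\Pi\le2^{-d}$, then $2K$ contains no nonzero lattice point. The lattice translates of $K$ are then disjoint, and their density is $\asymp\Pi$. If $\Pi>2^{-d}$, shrink $K$ until the corresponding product equals $2^{-d}$; this shows that the density is $\asymp1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:toral} (2)]
For $u,t\ge0$, put
\[\gamma(u,t)=\sum_{j=1}^k\Big(\sum_{\chi_j(\xi)=0}\min\{t,u-\log|\xi|\}\Big)^+,\qquad\Gamma(t)=\sup_{u>0}\frac{\gamma(u,t)}u.\]
Write $\psi(n)=e^{-nt_n}$. Then $\Theta_n(e^{-nu})\asymp e^{-n\gamma(u,t_n)}$.

The points $t+\log|\zeta|$, with $\zeta$ an eigenvalue, cut $[0,\infty)$ into intervals on which $\gamma(\cdot,t)$ is convex. This function vanishes at $0$ and is constant on the unbounded interval. So the supremum defining $\Gamma(t)$ is attained at one of these points. In particular $\Gamma$ is continuous, and the formula to be proved reads $\hdim W(\cm,\psi)=d-\Gamma(\tau)$. We apply Theorem \ref{t:matrix} with $f(r)=r^s$, where $0<s<d$.

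Suppose that $d-s<\Gamma(\tau)$, and choose $u>0$ with $\gamma(u,\tau)>(d-s)u$. Since $\gamma$ is continuous and nondecreasing in $t$, there is $\ve>0$ such that $\gamma(u,t_n)\ge(d-s)u+\ve$ for all large $n$. Taking $r=e^{-nu}$ in Lemma \ref{l:Theta} gives $c_n\ll n^ae^{-\ve n}$. Hence $\hm^f(W(\cm,\psi))=0$.

Suppose that $d-s>\Gamma(\tau)$. There are $\ve>0$ and infinitely many $n$ with $\Gamma(t_n)\le d-s-\ve$. For these $n$, Lemma \ref{l:Theta} gives
\[r^{s-d}\lambda_n(r)\gg n^{-a}r^{-\ve}\qquad(0<r\le1).\]
If $r\le\rho_n$, the right side is $\gg1$, because $\rho_n$ decays exponentially. If $\rho_n<r\le1$, then $\lambda_n(r)=1$ and the left side is at least $1$. So $c_n\gg1$ for infinitely many $n$, and $\hm^f(W(\cm,\psi))=\infty$.
\end{proof}

\end{document}
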